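\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bW}{\mathbf W}
\begin{document}
\title{Projective L\'evy Area in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for Banach-valued Brownian and
fractional Brownian motions to have a canonical rough path lift in the
projective tensor norm. In a space of type~2, for every Hurst index
$H\in(1/4,1/2]$, the lift exists exactly when all Hilbert images of the law
pass an eigenvalue test; for Wiener processes the test is finite covariance
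entropy. In a 2-uniformly convex space this test can be insufficient, and the
Wiener lift exists exactly when an integral of small ball probabilities
converges. The two criteria cover every Wiener process in the Lebesgue,
Sobolev and Schatten spaces with $1<p<\infty$. In every space of nontrivial
type, one interpolation functional determines the critical Hurst index.
\end{abstract}
\maketitle

\section{The projective norm theorem}

We estimate the projective norm of a Gaussian two-form over a Banach space
$E$. Averaging over signs bounds it from above in every space. Hilbert images
give a matching lower bound under type~2, and Gaussian vectors in $E^*$ give
lower bounds under nontrivial type. Theorem~\ref{thm:main} collects the
estimates. Theorem~\ref{thm:lift} derives from them the existence criteria
for Brownian and fractional Brownian rough paths.

A projective lift drives every differential equation with sufficiently
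regular coefficients \cite{Lyons,LQ}. Ledoux, Lyons and Qian \cite{LLQ}
constructed it for Wiener processes under the sufficient condition of
exactness, and Dereich \cite{Dereich} gave further sufficient conditions.
Zhao showed that it can fail \cite{ZhaoWeak}, and that in a Hilbert space it
exists exactly when the covariance has finite entropy
\cite[Theorem~2]{ZhaoSpectra}; see \cite{ZhaoSpectra,ZhaoIdeal} for the
spectra of general Hilbert two-forms. Those proofs use singular values of the
area, which are not available in $E$. Fractional lifts in finite dimensions
are due to Coutin and Qian \cite{CQ}; for Hilbert-valued fractional noise see
\cite{GLS}. We know of no earlier necessary and sufficient condition for the
projective lift beyond these settings.

The tools come from the local theory of Banach spaces. Averaging of tensors
over signs is classical. Our dual tests adapt the construction of
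complemented Euclidean sections by Figiel and Tomczak-Jaegermann \cite{FTJ}.
The passage to small balls is in the spirit of Li and Linde \cite{LiLinde}.

\paragraph{Notation and preliminaries.}
The space $E$ and all Hilbert spaces are real and separable. Tensor powers
of $E$ carry the projective norm $\|\cdot\|_\pi$ and are completed. Let $\mu$
be a centered Gaussian measure on $E$, scaled so that $\int\|x\|^2d\mu=1$.
Let $U$ be its Cameron--Martin space and $u:U\to E$ the inclusion. For an
operator $a$ from $U$ to a Banach space put
\[
 \ell(a)=\sup\Bigl(\E\Bigl\|\sum_ig_iae_i\Bigr\|^2\Bigr)^{1/2},
\]
over finite orthonormal systems $(e_i)$, with independent standard Gaussian
$g_i$. Then $\|a\|\le\ell(a)$, $\ell(bac)\le\|b\|\ell(a)\|c\|$, and $\ell$ is
the Hilbert--Schmidt norm for Hilbert targets. Also $\ell(u)=1$, and
$\ell(u-uP)\to0$ as finite-rank orthogonal projections $P$ increase to the
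identity \cite[Chapter~9]{HNVW}. For $a$ of finite rank, the nuclear norm
$\nu(a)$ is the infimum of $\sum|h_i|\|x_i\|$ over representations
$a=\sum\langle h_i,\cdot\rangle x_i$. We have
\begin{equation}\label{eq:nu}
 \ell(a)\le\nu(a)\le(\operatorname{rank}a)^{1/2}\ell(a).
\end{equation}
The second bound comes from $a=\E[\langle g,\cdot\rangle ag]$, with $g$
standard Gaussian on $(\ker a)^\perp$.

All moments of a Banach-valued Gaussian polynomial of bounded degree are
comparable. For $v:E\to U$ of finite rank and independent standard
cylindrical Gaussians $g_1,\ldots,g_n$ on $U$, Chevet's inequality and the
Gaussian Poincar\'e inequality \cite[Chapter~3]{LT} give
\begin{equation}\label{eq:chevet}
 \E\Theta\lesssim\ell(v^*)+\sqrt n\,\|v\|,\quad
 \operatorname{Var}\Theta\le\|v\|^2,\qquad
 \Theta=\sup_{|c|\le1}\Bigl\|\sum_{k\le n}c_kv^*g_k\Bigr\|.
\end{equation}

\emph{Nontrivial type} means Rademacher type $p$ for some $p>1$. We call $E$
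\emph{$q$-uniformly convex}, $2\le q<\infty$, if some equivalent norm has
modulus of convexity of power type $q$. Such spaces have nontrivial type, and
they include all uniformly convex spaces \cite{Pisier75}. The spaces $L^p$,
$W^{k,p}$ and the Schatten classes $\mathcal S_p$ have type~2 for
$2\le p<\infty$ and are 2-uniformly convex for $1<p\le2$ \cite{BCL}.
Before Section~\ref{sec:lift}, implicit constants depend at most on $E$.

\paragraph{Two-forms and covariance functionals.}
Let $K$ be a Hilbert space and $\xi$ an isonormal process on $K\otimes U$.
Put $G_a(f)=\sum_i\xi(f\otimes e_i)ae_i$ and $G=G_u$, and define $G'_a$ from an
independent copy of $\xi$. For $T\in K\otimes K$ of finite rank, with singular
value decomposition $T=\sum_ks_kf_k\otimes f_k'$, $s_1\ge s_2\ge\cdots$, set
\[
 A_T=\sum_ks_kG(f_k)\otimes G(f'_k),\qquad
 C_T(a,b)=\sum_ks_kG_a(f_k)\otimes G'_b(f'_k),\qquad C_T=C_T(u,u).
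\]
These are linear in $T$. If $T$ is skew, its singular values form equal pairs
$\sigma_1\ge\sigma_2\ge\cdots$, and
$A_T=\sum_k\sigma_k(X_k\otimes Y_k-Y_k\otimes X_k)$ with $X_k,Y_k$ independent
of law $\mu$. Write $\|T\|_1,\|T\|_2$ for the trace and Hilbert--Schmidt
norms. The tensor $T$ enters the estimates through the weight
\[
 w_T(n)=\Bigl[\Bigl(\sum_{k\le n}s_k\Bigr)^2+n\sum_{k>n}s_k^2\Bigr]^{1/2}.
\]
For $v:E\to\ell_2$ let $\lambda_1(v)\ge\lambda_2(v)\ge\cdots$ be the
covariance eigenvalues of the image of $\mu$. The measure enters through
\begin{equation}\label{eq:functionals}
 \mathcal E(w)=\sup_{\|v\|\le1}\sum_i\lambda_i(v)w(i),\qquad
 \kappa(t)=\inf_{\operatorname{rank}a<\infty}\bigl\{\ell(u-a)+t\,\nu(a)\bigr\}.
\end{equation}
The function $\kappa$ is nondecreasing and concave, $\kappa(0+)=0$, and
$t\le\kappa(t)\le1$ for $t\le1$. Finally put $N_j=2^{2^j}$.

\begin{theorem}[Projective norms of Gaussian two-forms]\label{thm:main}
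Let $T\in K\otimes K$ have finite rank.

\smallskip\noindent\textup{(a) Upper bounds in every space.}
For every orthonormal basis $(e_i)$ of $U$,
\begin{equation}\label{eq:upper-basis}
 \|C_T\|_{L^2}\lesssim\sup_m\E\Bigl\|\sum_{i\le m}w_T(i)^{1/2}g_iue_i\Bigr\|^2.
\end{equation}
For integers $1\le n_1\le n_2\le\cdots\to\infty$, with $\kappa_0=1$ and
$\kappa_j=\kappa(n_j^{-1/2})$,
\begin{equation}\label{eq:upper-kappa}
 \|C_T\|_{L^2}\lesssim\sum_{1\le j\le l}w_T(n_j)\,\kappa_{j-1}\kappa_{l-1}.
\end{equation}
If $T$ is skew, then $\|A_T\|_{L^2}\le2\|C_T\|_{L^2}$.

\smallskip\noindent\textup{(b) Type 2.}
If $E$ has type $2$ and $T$ is skew, then
\begin{equation}\label{eq:type2}
 \|A_T\|_{L^2}+\|T\|_2\asymp\mathcal E(w_T).
\end{equation}

\noindent\textup{(c) Nontrivial type.}
If $E$ has nontrivial type and $T$ is skew, then
\begin{equation}\label{eq:one-scale}
 \|A_T\|_{L^2}+\|T\|_2\gtrsim\sup_n\ \kappa(n^{-1/2})^2\sum_{k\le n}s_k.
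\end{equation}
If $E$ is $q$-uniformly convex and
$\bar\sigma_j=\sum_{N_{j-1}<k\le N_j}\sigma_k$, then also
\begin{equation}\label{eq:all-scales}
 \|A_T\|_{L^2}+\|T\|_2\gtrsim
 \Bigl(\sum_{j\ge1}\bigl[\bar\sigma_j\,\kappa(1/N_j)^2\bigr]^{q/2}\Bigr)^{2/q}.
\end{equation}
\end{theorem}

\section{Upper bounds by averaging}
\subsection{The weight and decoupling}
Write $w=w_T$ and $\tau_n^2=\sum_{k>n}s_k^2$. Since $s_k$ decreases,
\begin{equation}\label{eq:regular}
 \tfrac in\,w(n)\le w(i)\le w(n)\quad(i\le n),\qquad w(1)=\|T\|_2.
\end{equation}
We also need a form of Holmstedt's interpolation formula:
\begin{equation}\label{eq:holmstedt}
 \frac{w(n)}{\sqrt2}\le\sup_{|c_k|\le1,\ \sum c_k^2\le n}\sum_ks_kc_k
 \le\inf_{T=T'+T''}\bigl(\|T'\|_1+\sqrt n\|T''\|_2\bigr)\le\sqrt2\,w(n).
\end{equation}
For the first inequality take $c_k=\mathbf1_{k\le n}$. If
$\sqrt n\tau_n>\sum_{k\le n}s_k$, take instead
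$c_k=\sqrt n\,s_k\mathbf1_{k>n}/\tau_n$, which is then admissible. The second
is trace duality, and the third splits $T$ after $n$ terms. Thus $w_T(n)$ is
uniformly equivalent to a norm in $T$. It is defined and continuous on
Hilbert--Schmidt tensors.

Put $Q=\int x\otimes x\,d\mu$, so $\|Q\|_\pi\le1$. Write
$G=(G_1+G_2)/\sqrt2$ with independent copies $G_1,G_2$, and build $C_T$ from
these copies. Then $A_T-(\tr T)Q=2\E[C_T\mid G]$. For skew $T$ the trace
vanishes, and Jensen's inequality gives the last claim of (a).

\subsection{Averaging in a basis}
We prove \eqref{eq:upper-basis}. Since $T$ has finite rank,
$C_T(uP,uP)\to C_T$ in $L^2$, so we may keep finitely many $h_i=ue_i$.
Normalize $\|T\|_2=1$ and let $L^2=\E\|\sum_iw(i)^{1/2}g_ih_i\|^2$. With
independent standard Gaussians $g_{ki},g'_{kj}$,
\[
 C_T=\sum_{k,i,j}s_kg_{ki}g'_{kj}\,h_i\otimes h_j.
\]
Split the sum into the ranges $k\le\min(i,j)$; $\ i<k$, $i\le j$; and
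$j<k$, $j<i$. Let $\varepsilon_1,\varepsilon_2,\ldots$ be independent signs.

The first part is $\E_\varepsilon[X\otimes Y]$, where
$X=\sum_ih_i\sum_{k\le i}\varepsilon_ks_k^{1/2}g_{ki}$ and $Y$ is the same
expression in $g'$. For fixed signs, $X$ and $Y$ are independent. Their
coefficients are independent Gaussians of variance $\sum_{k\le i}s_k\le w(i)$.
By Jensen's inequality and the contraction principle, this part has $L^2$
norm at most $L^2$.

The second part is
$\E_\varepsilon[(\sum_i\varepsilon_iw(i)^{1/2}h_i)\otimes Z]$, where
\[
 Z=\sum_jh_j\sum_ks_kg'_{kj}\sum_{i\le j,\ i<k}\varepsilon_iw(i)^{-1/2}g_{ki}.
\]
The first factor has second moment at most $\frac\pi2L^2$. The law of $Z$ does
not depend on the signs, so we set them equal to one. Given $(g_{ki})$, the
coefficients of $Z$ are independent Gaussians with variances
\[
 V_j=\Bigl|\sum_{i\le j}\zeta_i\Bigr|^2,\qquad
 \zeta_i=w(i)^{-1/2}\bigl(s_kg_{ki}\mathbf1_{k>i}\bigr)_k\in\ell_2.
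\]
Hence $\E\|Z\|^2\le L^2\,\E\sup_jV_j/w(j)$, and it remains to bound this
supremum. From $ks_k\le\sum_{l\le k}s_l$ we get
\[
 S_j:=\sum_{i\le j}\tau_i^2=\sum_ks_k^2\min(j,k-1)\le w(j)^2,\qquad
 \E V_j=\sum_{i\le j}\frac{\tau_i^2}{w(i)}\le2\sqrt{S_j}\le2w(j).
\]
The covariance of $\sum_{i\le j}\zeta_i$ is diagonal with entries at most
$ks_k^2\le1$. Therefore $\operatorname{Var}V_j\le2\E V_j\le4w(j)$. The
$\zeta_i$ are independent, so $V_j-\E V_j$ is a martingale. Doob's inequality
on each set $\{j:2^r\le w(j)<2^{r+1}\}$ gives
\[
 \E\sup_j\frac{(V_j-\E V_j)^2}{w(j)^2}\le\sum_{r\ge0}\frac{16\cdot2^{r+1}}{4^r}=64.
\]
So $\E\sup_jV_j/w(j)\le10$. The third part is treated in the same way with
the tensor factors exchanged. This proves \eqref{eq:upper-basis}.

\subsection{Nuclear decompositions}
For $a$ of finite rank,
\begin{equation}\label{eq:pair}
 \|C_T(a,b)\|_{L^2}\le\|T\|_1\ell(a)\ell(b),\qquad
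 \|C_T(a,b)\|_{L^2}\le\|T\|_2\,\nu(a)\ell(b).
\end{equation}
The first bound is the triangle inequality and does not need finite rank. For
the second it suffices to take $a=\langle h,\cdot\rangle x$ with $|h|=1$. Then
$C_T(a,b)=x\otimes G'_b(\sum_ks_kg_kf'_k)$ with independent standard $g_k$,
and the bound is an equality. By \eqref{eq:holmstedt},
\begin{equation}\label{eq:pair-w}
 \|C_T(a,b)\|_{L^2}\le\sqrt2\,w(n)\max\{\ell(a),n^{-1/2}\nu(a)\}\,\ell(b).
\end{equation}
The same holds with the two slots exchanged.

Choose $a_j$ with $\ell(u-a_j)+n_j^{-1/2}\nu(a_j)\le2\kappa_j$, and put
$a_0=0$, $u_j=a_j-a_{j-1}$. Then $u=\sum_ju_j$ in the norm $\ell$, and both
$\ell(u_j)$ and $n_j^{-1/2}\nu(u_j)$ are at most $4\kappa_{j-1}$. Expand
$C_T=\sum_{j,l}C_T(u_j,u_l)$ and apply \eqref{eq:pair-w} in the slot with the
smaller index. This proves \eqref{eq:upper-kappa}.

\section{Spaces of type 2}
\subsection{Hilbert images}
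The lower bound in \eqref{eq:type2} holds in every space. Let $\|v\|\le1$ and
$\lambda_i=\lambda_i(v)$, so $\sum_i\lambda_i\le1$. The map $v\otimes v$ is a
contraction into the trace class. In a covariance eigenbasis, the image of
$A_T$ has entries $\sqrt{\lambda_i\lambda_j}\sum_ks_k\xi_i(f_k)\xi_j(f'_k)$,
with independent isonormal processes $\xi_i$ on $K$.

For $m=1,2,4,\ldots$ consider the block with rows in $(2m,3m]$ and columns in
$(3m,4m]$. These blocks have disjoint rows and disjoint columns, so their
trace norms sum to at most $\|A_T\|_\pi$. The trace norm of the $m$th block is
at least $\lambda_{4m}\|M\|_1$, where $M=\sum_ks_k\gamma_k\otimes\gamma'_k$
and $\gamma_k,\gamma_k'$ are independent standard Gaussians in $\mathbb R^m$.

Take $|c_k|\le1$ with $\sum c_k^2\le m$, and test $M$ against
$Z=\sum_kc_k\gamma_k\otimes\gamma'_k$. We have
$\E\langle M,Z\rangle=m^2\sum_ks_kc_k$. Let $\Gamma$ be the matrix with
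columns $c_k\gamma_k$. Two applications of \eqref{eq:chevet} give
\[
 \E\|Z\|^2\lesssim\E\bigl(\|\Gamma\|_2^2+m\|\Gamma\|^2\bigr)\lesssim m^2.
\]
By Cauchy--Schwarz, comparison of moments and \eqref{eq:holmstedt},
$\E\|M\|_1\gtrsim mw(m)$. Now \eqref{eq:regular} yields
\[
 \E\|A_T\|_\pi\gtrsim\sum_{m}m\lambda_{4m}w(m)\gtrsim\sum_{i\ge4}\lambda_iw(i),
 \qquad \sum_{i\le3}\lambda_iw(i)\le3\|T\|_2.
\]

\subsection{One basis for all images}
Each image has its own eigenbasis. The next lemma finds a single basis of
$U$ that serves them all.

\begin{lemma}\label{lem:basis}
Let $w>0$ satisfy the inequalities in \eqref{eq:regular}, and let
$\mathcal E(w)<\infty$. If $\dim U<\infty$ or $w$ is unbounded, then some
orthonormal basis of $U$ satisfies
\[
 \sum_iw(i)|vue_i|^2\le2\,\mathcal E(w)\qquad
 \text{for all contractions }v:E\to\ell_2.
\]
\end{lemma}
\begin{proof}
Let $\dim U=n$. The operators $\rho=u^*v^*vu$, $\|v\|\le1$, form a bounded
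set. It is convex, because $(\sqrt\theta v_1,\sqrt{1-\theta}\,v_2)$ is again
a contraction. Let $\mathcal W$ be the convex hull of the orthogonal
conjugates of $\operatorname{diag}(w(1),\ldots,w(n))$. Then
$\min_{W\in\mathcal W}\tr(\rho W)=\sum_i\lambda_i(v)w(i)$. The minimax theorem
gives one $W\in\mathcal W$ with $\tr(\rho W)\le\mathcal E(w)$ for all $\rho$.
The sum of the $m$ smallest eigenvalues is concave on symmetric matrices, so
for $W$ it is at least $\sum_{i\le m}w(i)\ge mw(m)/2$. Hence the $m$th
smallest eigenvalue of $W$ is at least $w(m)/2$. Take an increasing
eigenbasis of $W$.

In infinite dimensions let $P_n\uparrow I$ have rank $n$. Restricting $u$ to
$P_nU$ decreases every $\lambda_i(v)$, so $P_nU$ has a basis $(e_i^n)$ with
the stated bound. Let $S$ be a weak subsequential limit of
$S_n=\sum_{i\le n}w(i)^{-1}e_i^n\otimes e^n_i$. Every $m$-dimensional subspace
contains a unit vector $y$ with $\langle S_ny,y\rangle\le1/w(m)$. This passes
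to $S$, because the forms converge uniformly on the sphere of that subspace.
So $S\ge0$ is compact, and its $m$th eigenvalue is at most $1/w(m)$.

Fix a contraction $v$, and let $x_r\in U$ represent the $r$th coordinate of
$vu$. For every $y$,
\[
 2\langle P_nx_r,y\rangle-\langle S_ny,y\rangle
 \le\sum_iw(i)\langle x_r,e_i^n\rangle^2.
\]
Summing and passing to the limit, for every finite family $(y_r)$ we obtain
\[
 \sum_r\bigl(2\langle x_r,y_r\rangle-\langle Sy_r,y_r\rangle\bigr)\le2\,\mathcal E(w).
\]
Taking $y_r\in\ker S$ shows that every $vu$ vanishes on $\ker S$. As $u$ is
injective, $\ker S=0$. Let $(e_i)$ be a decreasing eigenbasis of $S$. The
choice $y_r=\sum_{i\le m}w(i)\langle x_r,e_i\rangle e_i$ proves the bound for
each partial sum.
\end{proof}

In a space of type 2, every finite family $(x_i)$ satisfies
\begin{equation}\label{eq:ct}
 \E\Bigl\|\sum_ig_ix_i\Bigr\|^2\lesssim\sup_{\|v\|\le1}\sum_i|vx_i|^2.
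\end{equation}
This is the inequality $\ell(a)\lesssim\pi_2(a^*)$, with $\pi_2$ the
2-summing norm; see \cite{CT} and \cite[\S12]{TJ}. Apply Lemma~\ref{lem:basis}
to the restriction of $u$ to $P_nU$, then \eqref{eq:ct} and
\eqref{eq:upper-basis}, and let $n\to\infty$. This gives
$\|A_T\|_{L^2}\lesssim\mathcal E(w_T)$. Inequality \eqref{eq:ct} also gives
$\|T\|_2=w_T(1)\ell(u)^2\lesssim\mathcal E(w_T)$. Part (b) follows.

\section{Dual Gaussian tests}
Throughout this section $E$ has nontrivial type.

\subsection{One scale}
By Pisier's $K$-convexity theorem \cite{Pisier82}, every finite-rank
$v:E\to U$ satisfies $\ell(v^*)\lesssim\sup\{\tr(va):\ell(a)\le1\}$; see
\cite[Chapter~9]{HNVW}. We claim that for each $0<t\le1$ some finite-rank $v$
satisfies
\begin{equation}\label{eq:dual}
 \ell(v^*)\le1,\qquad\|v\|\le t,\qquad\tr(vu)\ge c\,\kappa(t),
\end{equation}
with $c=c(E)>0$. Choose $P$ of finite rank with $\ell(u-uP)\le\kappa(t)/2$.
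The infimum in \eqref{eq:functionals} defines a norm on operators $PU\to E$,
and $uP$ has norm at least $\kappa(t)/2$. A norming functional has the form
$a\mapsto\tr(va)$ with $v:E\to PU$, and it is dominated by both $\ell$ and
$t\nu$. Thus $\ell(v^*)\lesssim1$ and $\|v\|\le t$. Dividing by a constant
gives \eqref{eq:dual}.

Write $X_k=ug_k$ and $Y_k=ug'_k$ with independent cylindrical Gaussians, and
pad $(\sigma_k)$ with zeros. Given finitely many finite-rank $v_k:E\to U$,
consider the random bilinear form
\[
 B(x,y)=\sum_k\langle v_k^*g_k,x\rangle\langle v_k^*g'_k,y\rangle.
\]
Its norm is at most $\Theta\Theta'$, where
$\Theta=\sup_{|c|\le1}\|\sum_kc_kv_k^*g_k\|$ and $\Theta'$ is an independent
copy. Put $M_k=v_ku$. In $\E B(A_T)$ the terms with two distinct indices
vanish by symmetry. The others give
\[
 \E B(A_T)=\sum_k\sigma_k\bigl[(\tr M_k)^2-\tr(M_k^2)\bigr].
\]
Since $\tr(M_k^2)\le\|M_k\|_2^2\le\|v_k\|^2$, Cauchy--Schwarz gives
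\begin{equation}\label{eq:test}
 \sum_k\sigma_k\bigl[\tr(v_ku)^2-\|v_k\|^2\bigr]\le\|A_T\|_{L^2}\,\E\Theta^2.
\end{equation}
For $k\le n$ let $v_k$ be the operator \eqref{eq:dual} with $t=n^{-1/2}$.
Then $\E\Theta^2\lesssim1$ by \eqref{eq:chevet}. Moreover
$n^{-1}\sum_{k\le n}\sigma_k\le\|T\|_2$ and
$\sum_{k\le n}s_k\le2\sum_{k\le n}\sigma_k$. This proves \eqref{eq:one-scale}.

\subsection{All scales under uniform convexity}
Renorm $E$, and put $p=q/(q-1)\le2$. Then $E$ is reflexive, and in $E^*$ we
have $\|x+y\|^p+\|x-y\|^p\le2\|x\|^p+C\|y\|^p$ with $C\ge1$
\cite{Pisier75,BCL}. Let $x^\#\in E$ be the unit vector norming $x\ne0$.
Bounding $\|x-y\|^p$ from below by convexity gives
\begin{equation}\label{eq:smooth}
 \|x+y\|^p\le\|x\|^p+p\|x\|^{p-1}\langle x^\#,y\rangle+C\|y\|^p.
\end{equation}

Fix a finite range $1\le j\le j_0$. Let $D_j=(N_{j-1},N_j]$, and let $z_j$ be
the operator \eqref{eq:dual} with $t=1/N_j$. Define
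$\Gamma_j:\ell_2(D_j)\to E^*$ by $\Gamma_jc=\sum_{k\in D_j}c_kz_j^*g_k$, and put
\[
 \Theta_0=\sup\Bigl\{\Bigl\|\sum_j\Gamma_jc_j\Bigr\|:\sum_j|c_j|^p\le1\Bigr\}.
\]
We show that $\E\Theta_0^2\lesssim1$, uniformly in $j_0$.

By \eqref{eq:chevet}, the $\|\Gamma_j\|$ have bounded means and standard
deviations at most $1/N_j$. So $L=\max_j\|\Gamma_j\|$ satisfies
$\E L^2\lesssim1$. The ranges of $\Gamma_1,\ldots,\Gamma_{j-1}$ span a space
of dimension at most $N_{j-1}$. In its unit sphere choose a $2^{-j-2}$-net
$\mathcal N_j$ with $\log|\mathcal N_j|\lesssim jN_{j-1}\le N_j$, as a
measurable function of these operators. Put
$\delta_j=\max_{x\in\mathcal N_j}|\Gamma_j^*x^\#|$, with $\delta_1=0$. Given
the earlier operators, each $\Gamma_j^*x^\#$ has at most $N_j$ independent
Gaussian coordinates, of standard deviation at most $1/N_j$. Gaussian
concentration and a union bound give $\|\delta_j\|_{L^2}\lesssim N_j^{-1/2}$.

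Let $\sum_j|c_j|^p\le1$ and $S_j=\sum_{l\le j}\Gamma_lc_l$, so
$\|S_j\|\le\Theta_0$. Replace $S_{j-1}$ by $\|S_{j-1}\|x$, with
$x\in\mathcal N_j$ nearest to its direction. This moves $S_j$ by at most
$2^{-j-2}\Theta_0$, and so lowers $\|S_j\|^p$ by at most $p2^{-j-2}\Theta_0^p$.
By \eqref{eq:smooth},
\[
 \|S_j\|^p\le\|S_{j-1}\|^p+p\Theta_0^{p-1}\delta_j+CL^p|c_j|^p
 +p2^{-j-2}\Theta_0^p.
\]
The same bound is clear when $S_{j-1}=0$. Sum over $j$ and take the supremum:
\[
 \Theta_0^p\le p\Theta_0^{p-1}\sum_j\delta_j+CL^p+\tfrac12\Theta_0^p.
\]
Thus $\Theta_0\lesssim L+\sum_j\delta_j$, as required.

Now let $b_j\ge0$, with $(b_j^2)$ in the unit ball of the dual of
$\ell_{q/2}$. Put $v_k=b_jz_j$ for $k\in D_j$. H\"older's inequality gives
$\Theta\le\Theta_0$. Hence \eqref{eq:test} yields
\[
 \sum_jb_j^2\,\bar\sigma_j\,\kappa(1/N_j)^2
 \lesssim\|A_T\|_{L^2}+\sum_j\bar\sigma_jN_j^{-2}
 \lesssim\|A_T\|_{L^2}+\|T\|_2.
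\]
The supremum over $b$ and $j_0$ proves \eqref{eq:all-scales}, and completes
the proof of Theorem~\ref{thm:main}.

\subsection{Small balls}
Put
\[
 \varphi(\varepsilon)=-\log\mu\{x:\|x\|\le\varepsilon\},\qquad
 \psi(\varepsilon)=\varepsilon^2\log(2+\varphi(\varepsilon)).
\]

\begin{lemma}\label{lem:ball}
For $1\le r\le\infty$, the sequence $(2^j\kappa(1/N_j)^2)_j$ lies in $\ell_r$
if and only if $\psi\in L^r((0,1),d\varepsilon/\varepsilon)$.
\end{lemma}
\begin{proof}
Let $\varepsilon_j=\inf\{\varepsilon>0:\varphi(\varepsilon)\le N_j\}$, so
$\varepsilon_j\to0$. Up to constants, $\log(2+\varphi(\varepsilon))$ is the
largest of $1$ and the numbers $2^j$ with $\varepsilon<\varepsilon_j$. Summing
geometric series and integrating, $\psi\in L^r$ exactly when
$(2^j\varepsilon_j^2)\in\ell_r$. It therefore suffices to find an integer $d$
with
\begin{equation}\label{eq:ball}
 \kappa(1/N_{j+1})\lesssim\varepsilon_j+1/N_j,\qquad
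 \varepsilon_{j+d}\lesssim\kappa(1/N_j).
\end{equation}

Let $R=N_j$, and take $v$ from \eqref{eq:dual} with $t=R^{-2}=1/N_{j+1}$.
Recall that $\|vu\|_2\le t$. By Gaussian concentration and the Hanson--Wright
inequality, outside an event of probability $2e^{-2R}$,
\[
 \|v^*g\|\lesssim1,\qquad
 \langle v^*g,ug\rangle=\langle g,vug\rangle\ge\tr(vu)-CtR.
\]
For $\varepsilon>\varepsilon_j$ the event $\|ug\|\le\varepsilon$ has
probability at least $e^{-R}>2e^{-2R}$. At a common sample point we get
$\tr(vu)\lesssim\varepsilon+1/R$, which is the first bound.

For the second, let $t=1/N_j$ and $\ell(u-a)+t\nu(a)\le2\kappa(t)$. If $E$ has
type $p>1$, so does the norm $\ell$, which embeds in $L^2(\Omega;E)$. We use
Maurey's empirical method \cite{Pisier81}. Average $n$ independent samples
from a nuclear representation of $a$. Symmetrization and type $p$ give an
operator $a'$ of rank at most $n$ with $\ell(a-a')\lesssim n^{1/p-1}\nu(a)$.
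Take $n=\lceil t^{-p/(p-1)}\rceil$, and let $P$ project onto $(\ker a')^\perp$.
Then
\[
 \ell(u(I-P))\le\ell(u-a')\le\delta:=C\kappa(t),\qquad\delta\ge t.
\]
Since $\|u\|\le1$, independence and Markov's inequality give
\[
 \mu\{\|x\|\le3\delta\}\ge\Pbb(\|u(I-P)g\|\le2\delta)\,\Pbb(|Pg|\le t)
 \ge\tfrac34(ct/\sqrt n)^n.
\]
So $\varphi(3\delta)$ is at most a fixed power of $N_j$. This is the second
bound in \eqref{eq:ball}.
\end{proof}

\section{Application to Brownian and fractional rough paths}\label{sec:lift}

Fix $1/4<H\le1/2$; constants may now depend on $H$ and $\mu$. Let $K$ be the
Hilbert space spanned by a scalar fractional Brownian motion on $[0,1]$ of
index $H$, and let $f_I\in K$ be its increment over an interval $I$. The
$E$-valued fractional Brownian motion with spatial law $\mu$ is the continuous
version of $W_t=G(f_{[0,t]})$. For $H=1/2$ it is the Wiener process of $\mu$.

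As in \cite{LLQ,CQ}, let $W^m$ be the polygonal interpolation at mesh
$2^{-m}$, and $\bW^{m,k}_{s,t}$ its $k$th iterated integral. Let $A^m$ be the
skew part of $\bW^{m,2}_{0,1}$. Put $k_H=2$ for $H>1/3$ and $k_H=3$ otherwise.
We say that \emph{the projective lift exists} if $(\bW^m)$ converges for the
metric
\[
 \rho_\alpha(\mathbf X,\mathbf Y)=\sum_{k\le k_H}\sup_{s<t}
 \frac{\|\mathbf X^k_{s,t}-\mathbf Y^k_{s,t}\|_\pi}{|t-s|^{k\alpha}}
\]
in every $L^r(\Omega)$, $r<\infty$, whenever $1/(k_H+1)<\alpha<H$. The limit
is then a geometric rough path over $W$. We say that \emph{the areas diverge}
if $\|A^m\|_\pi\to\infty$ in probability. Set
\[
 w_H(n)=\sum_{k\le n}k^{-2H},\qquad
 \theta(\mu)=\liminf_{t\downarrow0}\frac{\log\kappa(t)}{\log t}\in[0,1].
\]
Thus $w_H(n)\asymp n^{1-2H}$ for $H<1/2$, and $w_{1/2}(n)\asymp\log(1+n)$.

\begin{theorem}[Projective lifts in Banach spaces]\label{thm:lift}
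\textup{(a) Every space.} The projective lift exists under either of the
conditions
\begin{gather}
 \sum_iw_H(i)^{1/2}g_iue_i\ \text{ converges in $L^2(\Omega;E)$ for some
 orthonormal basis of }U,\label{eq:B}\\
 \sum_nn^{-2H}\kappa(n^{-1/2})^2<\infty.\label{eq:D}
\end{gather}

\noindent\textup{(b) Type 2.} If $E$ has type $2$, the following are
equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item the projective lift exists;
\item the areas do not diverge;
\item $\sum_i\lambda_i(v)w_H(i)<\infty$ for every bounded $v:E\to\ell_2$;
\item condition \eqref{eq:B} holds.
\end{enumerate}

\noindent\textup{(c) The critical Hurst index.} If $E$ has nontrivial type,
the areas diverge unless
\begin{equation}\label{eq:S}
 \sup_nw_H(n)\,\kappa(n^{-1/2})^2<\infty.
\end{equation}
Hence, within $(1/4,1/2]$, the lift exists for $H>(1-\theta(\mu))/2$ and the
areas diverge for $H<(1-\theta(\mu))/2$.

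\smallskip\noindent\textup{(d) Wiener processes and small balls.}
Let $H=1/2$ and let $E$ have nontrivial type. The lift exists if
$\int_0^1\psi(\varepsilon)\,d\varepsilon/\varepsilon<\infty$. The areas diverge
if $\psi$ is unbounded on $(0,1)$. They also diverge if $E$ is $q$-uniformly
convex and $\int_0^1\psi(\varepsilon)^{q/2}d\varepsilon/\varepsilon=\infty$.
In particular, in a $2$-uniformly convex space,
\begin{equation}\label{eq:ball-test}
 \text{the projective lift exists}\quad\Longleftrightarrow\quad
 \int_0^1\varepsilon\log\Bigl(2+\log\frac1{\mu\{\|x\|\le\varepsilon\}}\Bigr)
 \,d\varepsilon<\infty.
\end{equation}
Every space without nontrivial type carries a measure for which the lift
exists and $\psi$ is unbounded on $(0,1)$.
\end{theorem}

For $H=1/2$, condition (iii) says that every Hilbert image has finite
covariance entropy. If $E$ is a Hilbert space with covariance eigenvalues
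$q_1\ge q_2\ge\cdots$, then (b) recovers the criterion of \cite{ZhaoSpectra}
at $H=1/2$. For $H<1/2$ it gives the criterion $\sum_iq_i\,i^{1-2H}<\infty$.

\begin{proof}
\emph{The time tensors.}
Call the $N=2^n$ dyadic intervals of length $1/N$ a generation, and write
$I_-,I_+$ for the halves of $I$. Within a generation, $|f_I|^2=N^{-2H}$.
Distinct increments have nonpositive covariances, and in each row of the Gram
matrix their absolute values sum to at most $N^{-2H}$. Therefore
\begin{equation}\label{eq:bessel}
 \Bigl|\sum_Ic_If_I\Bigr|^2\le2N^{-2H}\sum_Ic_I^2,\qquad
 \sum_I\langle f_I,f\rangle^2\le2N^{-2H}|f|^2.
\end{equation}
Let $R$ be one of $\sum_Ic_If_{I_-}\otimes f_{I_+}$ and
$\sum_Ic_If_I\otimes f_I$, and put $\bar c^2=N^{-1}\sum_Ic_I^2$. By
\eqref{eq:bessel}, $\|R\|_1\lesssim\bar cN^{1-2H}$ and
$\|R\|_2\lesssim\bar cN^{1/2-2H}$. Since $H>1/4$, \eqref{eq:holmstedt} gives
\begin{equation}\label{eq:array}
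 w_R(n)\lesssim\bar c\min\{N^{1-2H},\sqrt nN^{1/2-2H}\},\qquad
 \sum_{N\text{ dyadic}}\min\{N^{1-2H},\sqrt nN^{1/2-2H}\}\lesssim w_H(n).
\end{equation}

For dyadic $I$ with $|I|\ge2^{-m}$, Chen's identity gives
$\bW^{m,2}_I=A_{T^m_I}$, where
\begin{equation}\label{eq:TI}
 T^m_I=\sum_{I'\subseteq I,\ |I'|>2^{-m}}f_{I'_-}\otimes f_{I'_+}
 +\frac12\sum_{I'\subseteq I,\ |I'|=2^{-m}}f_{I'}\otimes f_{I'}.
\end{equation}
The symmetric part of $T_I^m$ is $\frac12f_I\otimes f_I$. Let $J_m$ be the
skew part of $T^m_{[0,1]}$, so that $A^m=A_{J_m}$. The bounds above show that
$w_{J_m}\lesssim w_H$ uniformly, and that $J_m$ has a Hilbert--Schmidt limit
$J$. We claim that
\begin{equation}\label{eq:kyfan}
 w_J(n)\ge\sum_{k\le n}s_k(J)\gtrsim w_H(n).
\end{equation}

For $H=1/2$, the tensor $J$ is the kernel $\frac12\operatorname{sgn}(t-s)$ on
$L^2(0,1)$. Its eigenfunctions are $e^{\pm i(2k-1)\pi t}$, so
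$\sigma_k=1/((2k-1)\pi)$. This gives \eqref{eq:kyfan} and
$\bar\sigma_j\asymp2^j$.

Let $H<1/2$. In the spectral representation, the norm of $K$ is a multiple of
the $\dot H^{1/2-H}(\mathbb R)$ norm on step functions. Hence each
$\phi\in C_c^\infty(0,1)$ defines $\hat\phi\in K$ with
\[
 \langle\hat\phi,f_{[s,t]}\rangle=\phi(t)-\phi(s),\qquad
 |\hat\phi|\lesssim\|\phi\|_{\dot H^{1/2+H}}
 \lesssim\|\phi\|_{L^2}^{1/2-H}\|\phi'\|_{L^2}^{1/2+H}.
\]
Fix $\phi,\chi\in C_c^\infty(0,1)$ with $\int\phi\,d\chi=1$. For $k\le n$ put
$\phi_k(t)=n^{-H}\phi(nt-k+1)$, and define $\chi_k$ likewise. Disjointness of
supports gives $|\sum_kc_k\hat\phi_k|\lesssim|c|$, and the same holds for
$\chi$. So $\sum_k\hat\phi_k\otimes\hat\chi_k$ has rank at most $n$ and
bounded operator norm. The pairing
$\langle J_m,\hat\phi_k\otimes\hat\chi_k\rangle$ is the area of the polygonal
interpolation of $(\phi_k,\chi_k)$, which tends to $n^{-2H}$. Summing over $k$
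proves \eqref{eq:kyfan}.

\emph{The second level.}
Assume \eqref{eq:B} or \eqref{eq:D}. Then, for all $T$ of finite rank,
\begin{equation}\label{eq:star}
 \|C_T\|_{L^2}\lesssim\sup_nw_T(n)/w_H(n).
\end{equation}
Under \eqref{eq:B} this is \eqref{eq:upper-basis} with the contraction
principle. Under \eqref{eq:D}, let $n_j$ be the least $n$ with
$w_H(n)\ge2^j$. Then $w_H(n_j)\asymp2^j$, and monotonicity of $\kappa$ gives
$\sum_j2^j\kappa_j^2<\infty$. By Young's convolution inequality,
\[
 \sum_{1\le j\le l}2^j\kappa_{j-1}\kappa_{l-1}\lesssim\sum_{j\ge0}2^j\kappa_j^2<\infty,
\]
so \eqref{eq:upper-kappa} applies.

The weights $w_{J_m-J_{m'}}$ are dominated by $Cw_H$, and they tend to zero
pointwise as $m,m'\to\infty$. Split the series in \eqref{eq:upper-basis} or
\eqref{eq:upper-kappa} into a finite head and a uniformly small tail. It
follows that $A^m$ is Cauchy in $L^2$. So is
$\bW^{m,2}_{0,1}=A^m+\frac12W_1^{\otimes2}$. By self-similarity and
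stationarity of increments, the same holds on every dyadic interval.

\emph{The third level.}
Let $H\le1/3$. Either hypothesis implies
\begin{equation}\label{eq:kappa-decay}
 \kappa(t)\lesssim t^{1-2H}.
\end{equation}
For \eqref{eq:D} this follows from monotonicity. Under \eqref{eq:B}, let $P_n$
project onto the first $n$ basis vectors. Contraction gives
$\ell(u-uP_n)\lesssim n^{H-1/2}$. Applying \eqref{eq:nu} to dyadic blocks of
the basis gives $\nu(uP_n)\lesssim n^H$. Take $n\asymp t^{-2}$.

Write $W_I=G(f_I)$. Chen's identity gives
\begin{equation}\label{eq:third}
 \bW^{m,3}_{0,1}=\sum_{n<m}\ \sum_{|I|=2^{-n}}
 \bigl(W_{I_-}\otimes\bW^{m,2}_{I_+}+\bW^{m,2}_{I_-}\otimes W_{I_+}\bigr)
 +\frac13\sum_{|I|=2^{-m}}W_I\otimes\bW^{m,2}_I.
\end{equation}
Up to a permutation of tensor factors, each sum over $I$ splits into at most
two sums of the form
\[
 Y=\sum_IG(f'_I)\otimes A_{T_I},\qquad T_I=T_I^m.
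\]
Here $I$ runs over part of a generation of size $N\le2^m$, and $f'_I$ is the
increment over $I$ or, throughout, over its sibling. We show that, uniformly
in $m$,
\begin{equation}\label{eq:Y}
 \|Y\|_{L^2}\lesssim N^{-H(4H-1)}.
\end{equation}

Write $G=(G_1+G_2+G_3)/\sqrt3$ with independent copies. Let
$Y'=\sum_IG_1(f'_I)\otimes C_{T_I}$, where $C_{T_I}$ is built from $G_2,G_3$.
By Wick's formula, $Y-3^{3/2}\E[Y'\mid G]$ is a sum of three terms. Each is a
permutation of $Q\otimes G(f)$, with
\[
 f=\sum_I(\tr T_I)f'_I,\qquad f=\sum_IT_If'_I,\qquad f=\sum_IT_I^*f'_I.
\]
Since $\tr T_I=\frac12N^{-2H}$, the first $f$ has norm $O(N^{1/2-3H})$ by
\eqref{eq:bessel}. For the other two, consider the intervals $I'$ in
\eqref{eq:TI} from a generation of size $M\ge N$. Both inequalities in
\eqref{eq:bessel} give
\[
 \Bigl|\sum_I\sum_{I'\subseteq I}\langle f_{I'_+},f'_I\rangle f_{I'_-}\Bigr|^2
 \lesssim M^{-2H}\sum_I\sum_{I'\subseteq I}\langle f_{I'_+},f'_I\rangle^2
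 \lesssim M^{-4H}N^{1-2H}.
\]
The transposed and diagonal terms obey the same bound. Summing over dyadic $M$
gives $|f|\lesssim N^{1/2-3H}\le N^{-H(4H-1)}$ in all three cases.

To bound $Y'$, write $u=(u-a)+a$ in its first factor. By scaling,
\eqref{eq:array} and \eqref{eq:star}, $\|C_{T_I}\|_{L^2}\lesssim N^{-2H}$. So
$u-a$ contributes $O(N^{1-3H}\ell(u-a))$. A rank-one term
$\langle h,\cdot\rangle x$ of $a$, with $|h|=1$, contributes
$x\otimes C_{\sum_Ic_IT_I}$. The coefficients $c_I$ are Gaussian with variance
$N^{-2H}$ and independent of $G_2,G_3$. In every generation of size $M\ge N$,
the coefficients of $\sum_Ic_IT_I$ have root mean square at most
$\bar c=(N^{-1}\sum_Ic_I^2)^{1/2}$. Conditionally on $(c_I)$, \eqref{eq:array}
and \eqref{eq:star} bound the $L^2$ norm by $C\bar c\|x\|$, and
$\E\bar c^2\le N^{-2H}$. So $a$ contributes $O(N^{-H}\nu(a))$. Optimizing over
$a$ and using \eqref{eq:kappa-decay},
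\[
 \|Y'\|_{L^2}\lesssim N^{1-3H}\kappa(N^{2H-1})
 \lesssim N^{1-3H-(1-2H)^2}=N^{-H(4H-1)}.
\]
This proves \eqref{eq:Y}. For fixed $n$, the inner sum in \eqref{eq:third}
converges in $L^2$ as $m\to\infty$, by the second level and comparison of
moments. By \eqref{eq:Y} and dominated convergence, $\bW^{m,3}_{0,1}$
converges in $L^2$.

\emph{H\"older convergence.}
By scaling and comparison of moments, for $k\le k_H$ and each dyadic $I$ the
variables $\bW^{m,k}_I$ converge in every $L^r$. Their $L^r$ norms are at most
$C_r|I|^{kH}$; for $|I|<2^{-m}$ this holds because the path is linear on $I$.
Fix $\alpha<\beta<H$, and put
\[
 Z_m=\sup_{I,k}\frac{\|\bW_I^{m,k}\|_\pi}{|I|^{k\beta}},\qquad
 \Delta_{m,m'}=\sup_{I,k}\frac{\|\bW_I^{m,k}-\bW_I^{m',k}\|_\pi}{|I|^{k\alpha}}.
\]
Summing $r$th moments over $I$, with $r(H-\beta)>1$, bounds $Z_m$ in every
$L^r$ uniformly in $m$. Intervals shorter than $\delta$ contribute at most
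$\delta^{\beta-\alpha}(Z_m+Z_{m'})$ to $\Delta_{m,m'}$, and the others are
finite in number. Hence $\Delta_{m,m'}\to0$ in every $L^r$. An interval with
dyadic endpoints is a concatenation of dyadic intervals, at most two from
each generation. Expanding Chen's identity along it gives
\[
 \rho_\alpha(\bW^m,\bW^{m'})\lesssim\Delta_{m,m'}(1+Z_m+Z_{m'})^{k_H-1}.
\]
This proves (a).

\emph{Necessity.}
The Carbery--Wright inequality \cite[Theorem~8]{CW} states that a nonzero
Banach-valued Gaussian polynomial $F$ of degree at most two satisfies
$\Pbb(\|F\|\le\varepsilon\|F\|_{L^2})\lesssim\varepsilon^{1/2}$. It applies to
$A^m$ by approximating $u$ with finite-rank operators. So if the areas do not
diverge, then $\|A^m\|_{L^2}$ is bounded along a subsequence. Singular values
are continuous in the Hilbert--Schmidt norm. By Fatou's lemma, the right sides
of \eqref{eq:type2}, \eqref{eq:one-scale} and \eqref{eq:all-scales} are then
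finite for $T=J$, each under its hypothesis on $E$.

With \eqref{eq:kyfan} this proves \eqref{eq:S} and (ii)$\Rightarrow$(iii). If
$\theta(\mu)>1-2H$ then \eqref{eq:D} holds, and if $\theta(\mu)<1-2H$ then
\eqref{eq:S} fails. This proves (c).

Assume (iii). If $\mathcal E(w_H)$ were infinite, there would be contractions
$v_j$ whose sums in (iii) exceed $8^j$. The operator $v=(2^{-j}v_j)_j$ has
$\lambda_i(v)\ge4^{-j}\lambda_i(v_j)$ for every $j$, contradicting (iii).
Lemma~\ref{lem:basis} and \eqref{eq:ct} now give a basis in which the partial
sums of \eqref{eq:B} are bounded in $L^2$. A space of type 2 does not contain
$c_0$, so the series converges by the Hoffmann-J\o rgensen--Kwapie\'n theorem
\cite[Chapter~9]{LT}. This is (iv). Part (a) gives (iv)$\Rightarrow$(i), and
(i)$\Rightarrow$(ii) is clear.

\emph{Wiener processes.}
For $H=1/2$, condition \eqref{eq:D} says that
$(2^j\kappa(1/N_j)^2)\in\ell_1$, and \eqref{eq:S} says that this sequence is
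bounded. Since $\bar\sigma_j\asymp2^j$, finiteness in \eqref{eq:all-scales}
says that it lies in $\ell_{q/2}$. Lemma~\ref{lem:ball} translates these into
the three conditions of (d).

Finally, a space without nontrivial type contains $\ell_1^n$ uniformly
\cite[Chapter~9]{LT}. Put $n_j=N_{3j}$, and choose unit vectors $x_{ji}$,
$i\le n_j$, with $\|\sum_ic_ix_{ji}\|\ge\frac12\sum_i|c_i|$. Up to scaling,
let $\mu$ be the law of $\sum_j2^{-j}n_j^{-1}\sum_ig_{ji}x_{ji}$. The
coefficient vectors have summable norms, so $\kappa(t)\lesssim t$ and
\eqref{eq:D} holds. Anderson's inequality gives
\[
 \mu\{\|x\|\le2^{-j-2}\}\le\Pbb\Bigl(\sum_i|g_{ji}|\le n_j/2\Bigr)\le e^{-cn_j}.
\]
So $\psi(2^{-j-2})\gtrsim2^j$ for large $j$.
\end{proof}

\subsection*{Exactness}
The measure $\mu$ is exact in the sense of \cite{LLQ} if
$\chi_n=\E\|\sum_{k\le n}X_k\otimes Y_k\|_\pi$ is $O(n^\beta)$ for some
$\beta<1$. In nontrivial type, \eqref{eq:pair} and \eqref{eq:one-scale} give
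\[
 \chi_n\le n\,\kappa(n^{-1/2}),\qquad
 n\,\kappa(n^{-1/2})^2\lesssim\chi_n+\sqrt n.
\]
So exactness is equivalent to $\theta(\mu)>0$. By Theorem~\ref{thm:lift}(c),
this holds exactly when the lift exists for some $H<1/2$.

\subsection*{Diagonal measures and sharpness}
Let $E=\ell_p$, $1<p<\infty$. Let $\mu$ be the law of $(d_ig_i)_i$ with
$d_i>0$ decreasing, and put $R(n)=(\sum_{i>n}d_i^p)^{1/p}$. Then the lift
exists if and only if
\begin{equation}\label{eq:diagonal}
 \sum_id_i^p\,w_H(i)^{p/2}<\infty\quad(p\ge2),\qquad
 \sum_n\frac{R(n)^2}n<\infty\quad(p\le2,\ H=\tfrac12).
\end{equation}
For $p\ge2$, the first condition is \eqref{eq:B} in the coordinate basis.
Conversely, a diagonal $v$ with entries $c_j$ on $[2^j,2^{j+1})$ satisfies
$\sum_i\lambda_i(v)w_H(i)\gtrsim\sum_j2^jc_j^2d_{2^{j+1}}^2w_H(2^j)$.
Optimizing over $\|v\|\le1$ by H\"older's inequality gives necessity.

For every $p$ there is $c>0$ such that
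\[
 \kappa(n^{-2})\lesssim R(n)+n^{-1},\qquad R(n)\lesssim\kappa(n^{-c})+n^{-c}.
\]
The first bound truncates $u$ after $n$ coordinates. For the second, use
$\tr(vu)\le\ell(v^*)\ell(u-a)+\|v\|\nu(a)$, with $v$ a finite truncation of
the diagonal operator with entries $(d_i/R(n))^{p-1}$, $i>n$. It has
$\ell(v^*)\lesssim1$. Since $d_n\lesssim n^{-1/p}$, its norm decays as a power
of $n$ whenever $R(n)\ge n^{-1/(2p)}$. Thus $\kappa(1/N_j)$ may be replaced by
$R(N_j)$ in Lemma~\ref{lem:ball}, and \eqref{eq:ball-test} gives the second
criterion in \eqref{eq:diagonal}.

These examples separate the two regimes. For $p<2$, take
$d_i^p\asymp1/(i\log^\beta(1+i))$ with $1<\beta\le1+p/2$. The Wiener areas
diverge. Yet all Hilbert images have finite entropy, because
$\sum_id_i^2\log(1+i)<\infty$. So type 2 cannot be dropped from
Theorem~\ref{thm:lift}(b). For $p>2$ and $H=1/2$, the first criterion in
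\eqref{eq:diagonal} is equivalent to $\sum_j(2^jR(N_j)^2)^{p/2}<\infty$, and
hence to $\int_0^1\psi^{p/2}d\varepsilon/\varepsilon<\infty$. So the exponent
$q/2$ in (d) cannot be lowered, and \eqref{eq:ball-test} fails in $\ell_p$.

Outside type 2, the conditions \eqref{eq:D} and \eqref{eq:S} leave a
borderline between summability and boundedness. We have closed it only for
Wiener processes in 2-uniformly convex spaces. Without nontrivial type we
prove no general converse to Theorem~\ref{thm:lift}(a).

\section*{Declaration of AI use}
This manuscript, including its proofs, was produced by an AI model.

\end{document}
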